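\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\mathbf n}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\title{The stochastic reflection problem on an arbitrary\\
closed convex set of positive Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we solve the reflection problem for an Ornstein--Uhlenbeck
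equation with cylindrical noise on any closed convex subset $\Gamma$ of a
Hilbert space that is charged by the invariant Gaussian measure. No regularity
is assumed, and $\Gamma$ may have empty interior. A pathwise unique strong
solution exists from every point in the support of the conditioned measure, and
no solution exists from any other point. Solutions are defined through the
normal field and the surface measure of $\Gamma$ in a Gelfand triple. An example
shows that the normal cone condition alone does not give uniqueness. We also
treat bounded monotone drifts and determine the triples in which the indicators
of all convex sets have uniformly bounded variation.
\end{abstract}

\noindent\emph{AMS subject classifications.} 60H15, 31C25, 60J55, 26A45.

\noindent\emph{Key words and phrases.} Stochastic reflection problems, convex
sets, pathwise uniqueness, BV functions, inf-convolution, Wiener chaos.

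\section{Introduction}

R\"ockner, Zhu and Zhu \cite{RZZ} introduced BV functions in a Gelfand triple
$H_1\subset H\subset H_1^*$ and applied them to the inclusion
\begin{equation}\label{incl}
dX_t+\bigl(AX_t+N_\Gamma(X_t)\bigr)\,dt\ni dW_t,\qquad X_0=x.
\end{equation}
In \eqref{incl}, $A$ is a positive self-adjoint operator on $H$ with trace class
inverse, $W$ is a cylindrical Wiener process, and $N_\Gamma$ is the normal cone
of a closed convex set $\Gamma$. Let $\mu=N(0,\frac12A^{-1})$. Their Theorem~5.12
gives a pathwise unique strong solution for $\mu$-almost every $x\in\Gamma$ when
$\Gamma=\{g\le1\}$, with $g$ smooth, uniformly convex and nondegenerate.

In this paper, we assume only that $\mu(\Gamma)>0$. Let $F$ be the support of
$I_\Gamma\mu$. Our main result, Theorem~\ref{main}, states that \emph{\eqref{incl}
has a solution if and only if $x\in F$, and that this solution is strong and
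pathwise unique}. As in \cite{RZZ}, the reflection term has the form
$\int\n(X_s)\,dL_s$, where $\n$ is the normal field in the Gauss formula for
$\Gamma$. For a general set this field is defined only almost everywhere with
respect to the surface measure. Accordingly, the requirement that $L$ grow only
on the boundary is replaced by the following one: functions that are integrable
for the surface measure are $dL$-integrable along the path, away from time zero.
If $\Gamma$ has an interior point, the result is the classical solution, for every
$x\in\Gamma$ (Theorem~\ref{interior}). In general, merely asking for reflection
along outer normals leads to nonuniqueness, even in law (Theorem~\ref{counter}).

Earlier work concerns sets with interior points or sets of a special form. For the
former, see Barbu, Da Prato and Tubaro \cite{BDT09,BDT12}, and \cite{RZZ2,BZ} for
nonlinear equations on regular sets and on balls. For the latter, see Nualart and
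Pardoux \cite{NP} and Zambotti \cite{Z} on the heat equation above an obstacle, and
Bounebache \cite{Bou} on a string in a convex domain of $\mathbb R^m$. Recently,
Grothaus and Renner \cite{GR} obtained Skorohod decompositions for two further
densities with respect to the Brownian bridge. The closest general result is due
to Ambrosio, Savar\'e and Zambotti \cite{ASZ}. They associate a Markov process
with every log-concave measure, starting from every point of its support, and prove
stability in law. They point out that a stochastic equation for this process, a
general notion of solution and a general existence and uniqueness theorem are
missing \cite[Section~1.2]{ASZ}. We supply these for the measures
$\mu(\,\cdot\mid\Gamma)$. Sets with $\mu(\Gamma)=0$, such as the cone of
nonnegative functions in \cite{NP}, are not covered.

The usual uniqueness proof pairs the difference of two solutions with their
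reflection terms. This pairing is not available here, because $\n$ takes values
only in $H_1^*$. Our substitute is Theorem~\ref{key}, which produces cylindrical
supersolutions whose error in the Neumann condition is small, independently of the
dimension. It rests on the fact that a ray enters a convex set at most once. Its
tools are classical: inf-convolution, as in the theory of viscosity solutions
\cite{CIL}, and the Jacobian estimate of the Alexandrov--Bakelman--Pucci method,
as in \cite{Cab}. We then show that the solution is a functional of $W$ by comparing
Wiener chaos expansions. This use of chaos goes back to Veretennikov and Krylov
\cite{VK} and Le Jan and Raimond \cite{LR}; for compactness through Malliavin
derivatives, see \cite{DMN}. The last step, from uniqueness in law and strong
existence to pathwise uniqueness, is the argument of Engelbert and Cherny (see
\cite{Ch}).

The plan is as follows. Section~\ref{s2} recalls what we need from \cite{RZZ}.
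Section~\ref{s3} shows that the indicator of every closed convex set is a BV
function in a suitable triple. Section~\ref{s4} contains the estimates for the
penalized equations. In Section~\ref{s5}, we prove existence and uniqueness, also
in the nonsymmetric case. In Section~\ref{s6}, we compare our definition with the
normal cone condition.

\section{The Dirichlet form and the stationary reflected OU-process}\label{s2}

Throughout, $H$ is an infinite dimensional real separable Hilbert space, and the
following two hypotheses are in force.

\begin{hypo}\label{hA}
$A$ is self-adjoint on $H$, $A\ge\delta$ for some $\delta>0$, and
$\operatorname{Tr}A^{-1}<\infty$.
\end{hypo}

\begin{hypo}\label{hG}
$\Gamma\subset H$ is closed and convex, and $\mu(\Gamma)>0$, where
$\mu=N(0,\frac12A^{-1})$.
\end{hypo}

Put $\nu:=\mu(\,\cdot\mid\Gamma)$ and $F:=\operatorname{supp}\nu$. Fix an
orthonormal basis with $Ae_j=\alpha_je_j$. Let $\pi_d$ be the orthogonal
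projection onto $E_d:=\operatorname{span}\{e_1,\dots,e_d\}$, and let
$E_\infty:=\bigcup_dE_d$. On $E_d\oplus E_d^\perp$ we have
\[
\mu=p(y)\,dy\otimes\mu_d^\perp(dz),\qquad p(y)=\text{const}\cdot e^{-\la Ay,y\ra}.
\]
A function $f$ on $E_d$ is identified with $f\circ\pi_d$, and
$\cC:=\bigcup_dC_b^\infty(E_d)$. The class $\cC$ is dense in $L^2$ of every finite
Borel measure on $H$.

Given numbers $c_j\ge1$, let $H_1\subset H\subset H_1^*$ be the triple with norms
\[
\|l\|_{H_1}^2=\sum_jc_j^2\la e_j,l\ra^2,\qquad
\|\xi\|_{H_1^*}^2=\sum_jc_j^{-2}\la e_j,\xi\ra^2 .
\]
The duality is also written $\la\cdot,\cdot\ra$. For $g\in C_b^1(H)$ and
$l\in D(A)\cap H_1$, put $D^*(gl):=-\la l,Dg\ra+2g\la Al,\cdot\ra$. Define
\[
V(I_\Gamma):=\sup_G\int_\Gamma D^*G\,d\mu,
\]
where $G$ runs over the finite sums of such fields $gl$ with $\|G\|_{H_1}\le1$
everywhere. One writes $I_\Gamma\in\operatorname{BV}(H,H_1)$ if
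$V(I_\Gamma)<\infty$.

\begin{thm}[{\cite[Theorems 2.2, 3.1, 3.2 and Remark 4.1]{RZZ}}]\label{rzz}
Suppose $I_\Gamma\in\operatorname{BV}(H,H_1)$.

\textup{(i)} There are a finite measure $\sigma$ on $H$ and a Borel map
$\n:H\to H_1^*$ with $\|\n\|_{H_1^*}=1$ such that
\begin{equation}\label{gauss}
\int_\Gamma D^*(gl)\,d\mu=-\int g\la l,\n\ra\,d\sigma,
\qquad g\in C_b^1(H),\ l\in D(A)\cap H_1.
\end{equation}
The measure $\sigma$ is unique, and $\n$ is unique $\sigma$-a.e.

\textup{(ii)} The form $\cE(u,v)=\frac12\int\la Du,Dv\ra\,d\nu$ on $C_b^1$ is
closable in $L^2(\nu)$, and its closure is associated with a conservative
diffusion on $F$. Let $X^\circ$ be this diffusion with initial law $\nu$. In its
filtration there are a cylindrical Wiener process $W$ and a continuous increasing
process $L^\circ$ with $L^\circ_0=0$ such that, for $l\in D(A)\cap H_1$ and Borel
$\psi\ge0$,
\begin{gather}
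\la l,X^\circ_t-X^\circ_0\ra=\la l,W_t\ra-\int_0^t\la Al,X^\circ_r\ra\,dr
-\int_0^t\la l,\n(X^\circ_r)\ra\,dL^\circ_r,\notag\\
\E\int_0^t\psi(X^\circ_r)\,dL^\circ_r=\frac t{2\mu(\Gamma)}\int\psi\,d\sigma.
\label{revuz}
\end{gather}
\end{thm}

In the notation of \cite{RZZ}, $\sigma=\|\partial\Gamma\|$ and
$L^\circ=\frac12L^{\|\partial\Gamma\|}$. Formula \eqref{revuz} is the Revuz
correspondence \cite[Theorem~5.1.3]{FOT}.

\begin{remark}
The set $F$ can be smaller than $\Gamma$. The functions
$g_j:=\sqrt{2\alpha_j}\la e_j,\cdot\ra$ are independent standard normal variables
under $\mu$. The cone $\Gamma=\{|g_j|\le g_1\sqrt{2\log j}\ \forall j\ge2\}$ has
positive measure and contains $0$. But $F\subset\{g_1\ge1\}$, because
$\limsup|g_j|/\sqrt{2\log j}=1$ a.s.
\end{remark}

\section{Convex sets and BV functions}\label{s3}

For a closed convex $K\subset E_d$ with nonempty interior, let $\n_K$ be its outer
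unit normal and let $\sigma_K:=p\,\mathcal H^{d-1}|_{\partial K}$. If the interior
is empty, put $\sigma_K:=0$. The density $p$ is unimodal on every line, and a line
meets $K$ in an interval. Integrating over the lines parallel to $l\in E_d$, we get
\begin{equation}\label{lines}
\int|\la l,\n_K\ra|\,d\sigma_K\le\int|\partial_lp|\,dy=\frac2{\sqrt\pi}|A^{1/2}l|,
\qquad
\int_{K\setminus(K+l)}p\,dy\le\frac1{\sqrt\pi}|A^{1/2}l|.
\end{equation}
For $z\in E_d^\perp$, let $\Gamma^z:=\{y\in E_d:y+z\in\Gamma\}$. The Gauss--Green
theorem on each section gives, for $G\in C_b^1(H;E_d)$,
\begin{equation}\label{sections}
\int_\Gamma D^*G\,d\mu=-\iint\la G(y+z),\n_{\Gamma^z}(y)\ra\,
\sigma_{\Gamma^z}(dy)\,\mu_d^\perp(dz).
\end{equation}

Nazarov \cite{Naz} proved the following. For the Gaussian measure on $\mathbb R^d$
with density proportional to $e^{-\la My,y\ra/2}$, the supremum of the Gaussian
perimeters of convex sets lies between two positive absolute multiples of
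$\|M\|_{\rm HS}^{1/2}$. This transfers directly to Gelfand triples.

\begin{thm}\label{bv}
There are absolute constants $0<c<C<\infty$ such that
\[
c\Bigl(\sum_j\frac{\alpha_j^2}{c_j^4}\Bigr)^{1/4}\le\sup_\Gamma V(I_\Gamma)
\le C\Bigl(\sum_j\frac{\alpha_j^2}{c_j^4}\Bigr)^{1/4},
\]
the supremum being over all closed convex sets. In particular,
$I_\Gamma\in\operatorname{BV}(H,D(A))$ for every such set.
\end{thm}

\begin{proof}
Let $\Theta_d:=\sup_{K\subset E_d}\int\|\n_K\|_{H_1^*}\,d\sigma_K$. If $G$ is
admissible in the definition of $V$, then so is $\pi_dG$, and
$D^*\pi_dG\to D^*G$ in $L^1(\mu)$. Hence \eqref{sections} gives
$V(I_\Gamma)\le\sup_d\Theta_d$. The cylinders $\Gamma=\pi_d^{-1}K$ show that
$\sup_\Gamma V(I_\Gamma)=\sup_d\Theta_d$. In the coordinates $c_j\la e_j,y\ra$, the
integral defining $\Theta_d$ is the Gaussian perimeter for
$M=\operatorname{diag}(2\alpha_j/c_j^2)_{j\le d}$, so Nazarov's theorem applies.
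The sum is finite for $c_j=\alpha_j/\delta$.
\end{proof}

\emph{From now on $c_j=\alpha_j/\delta$, so that $H_1=D(A)$.} For this triple,
Nazarov's theorem can be avoided. Let $l=\sum_{j\le d}\gamma_je_j/c_j$ with
independent standard normal $\gamma_j$. Then, for $\xi\in E_d$,
\begin{equation}\label{average}
\E|\la l,\xi\ra|=\sqrt{2/\pi}\,\|\xi\|_{H_1^*},\qquad
\E|A^{1/2}l|\le\delta(\operatorname{Tr}A^{-1})^{1/2},
\end{equation}
so averaging \eqref{lines} bounds $\Theta_d$ uniformly in $d$.

We extend the normal cone
$N_\Gamma(x)=\{\xi\in H:\la y-x,\xi\ra\le0\ \forall y\in\Gamma\}$ to $H_1^*$ by
setting
\[
\widetilde N_\Gamma(x):=\{\xi\in H_1^*:\la l,\xi\ra\le0
\text{ whenever }l\in E_\infty\text{ and }x+l\in\Gamma\}.
\]
We write $a^-:=\max\{-a,0\}$.

\begin{lemma}\label{slice}
For every bounded Borel map $h:H\to E_d$,
\begin{equation}\label{slicing}
\int\la h,\n\ra^-d\sigma=\iint\la h(y+z),\n_{\Gamma^z}(y)\ra^-\,
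\sigma_{\Gamma^z}(dy)\,\mu_d^\perp(dz).
\end{equation}
Moreover, there is a Borel set $\Sigma\subset\partial\Gamma$ such that
$\mu(\Sigma)=0$, $\sigma(H\setminus\Sigma)=0$ and
$\n(x)\in\widetilde N_\Gamma(x)$ for all $x\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{sections}, the finite $E_d$-valued measures
$(\pi_d\n)\sigma$ and
$\n_{\Gamma^z}(y)\sigma_{\Gamma^z}(dy)\mu_d^\perp(dz)$ agree on $C_b^1(H)$, so they
coincide. Pairing with $h$ and taking negative parts gives \eqref{slicing}.

The set $\Sigma_d:=\{y+z:y\in\partial\Gamma^z\}$ is a $\mu$-null Borel subset of
$\partial\Gamma$. By the equality of measures, for $\sigma$-a.e.\ $x=y+z$, either
$\pi_d\n(x)=0$, or $x\in\Sigma_d$ and $\pi_d\n(x)$ is a positive multiple of
$\n_{\Gamma^z}(y)$. In both cases $\la l,\n(x)\ra\le0$ for all $l\in E_d$ with
$x+l\in\Gamma$. Since $\n(x)\ne0$, the second case occurs for large $d$. So we can
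take for $\Sigma$ the set $\bigcup_d\Sigma_d$ with a $\sigma$-null set removed.
\end{proof}

\section{Penalized OU-processes}\label{s4}

Let $\Gamma_k:=\{x\in\Gamma:|x|\le k\}$, and fix an integer $k_0$ with
$\mu(\Gamma_{k_0})>0$. Below, $k\ge k_0$.

\begin{lemma}\label{pen}
There are $d_k\ge k$ and a smooth convex function $U_k\ge0$ on $E_{d_k}$, with
bounded derivatives of all positive orders, such that $U_k=0$ in a neighborhood of
the compact set $\pi_{d_k}\Gamma_k$ and
\[
\int_{H\setminus\Gamma}e^{-U_k}\,d\mu\le4^{-k}.
\]
\end{lemma}

\begin{proof}
As $\Gamma_k$ is weakly compact, $\phi_d(x):=\dist(\pi_dx,\pi_d\Gamma_k)$
increases to $\dist(x,\Gamma_k)$, which is positive outside $\Gamma$. Choose $a$
large, then $d\ge k$ large, then $r$ small, so that
$\int_{H\setminus\Gamma}e^{-a(\phi_d-3r)}d\mu<4^{-k}$. Convolve $a(\phi_d-2r)^+$
with a smooth probability density supported in the ball of radius $r$ in $E_d$.
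\end{proof}

It follows that the probability measures $\nu_k:=\text{const}\cdot e^{-U_k}\mu$
converge to $\nu$ in total variation. Let $X^k(t,x)=X^k(t,x;W)$ solve
\[
dX^k=-\bigl(AX^k+\tfrac12DU_k(X^k)\bigr)\,dt+dW,\qquad X^k(0,x)=x\in H.
\]
This is a smooth equation on $E_{d_k}$, together with independent
Ornstein--Uhlenbeck (OU) processes in the other coordinates. Its semigroup $P^k_t$
is symmetric in $L^2(\nu_k)$, and on cylindrical functions its generator is
\[
\cL_ku=\cL u-\tfrac12\la DU_k,Du\ra,\qquad
\cL u(x):=\tfrac12\Delta u(x)-\la x,ADu(x)\ra .
\]
Convexity of $U_k$ gives
\begin{equation}\label{contr}
|X^k(t,x)-X^k(t,y)|\le e^{-\delta t}|x-y|.
\end{equation}
Let $R^k_\lambda$, $\lambda>0$, be the resolvent. If $f$ is bounded and Lipschitz
on $E_{d_k}$, then $u=R^k_\lambda f$ is in $C^2(E_{d_k})$ by elliptic regularity,
and
\begin{equation}\label{res}
\lambda u-\cL_ku=f,\qquad\|u\|_\infty\le\|f\|_\infty/\lambda,\qquad
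\Lip u\le\Lip f/\lambda.
\end{equation}
Since the drift is minus the gradient of a convex function, Wang's Harnack
inequality \cite{W} gives $(P_t^kf(x))^2\le e^{|x-y|^2/t}P_t^kf^2(y)$ for
$f\in\cC$. We divide by the exponential and integrate with respect to $\nu_k(dy)$.
With $C(t,x):=(\int e^{-|x-y|^2/t}\nu(dy))^{-1/2}$, this yields
\begin{equation}\label{harnack}
\limsup_k|P_t^kf(x)|\le C(t,x)\|f\|_{L^2(\nu)},\qquad x\in H,\ t>0,\ f\in\cC.
\end{equation}

The next two results use the same computation. Let $u\in C^2(E_{d_k})$,
$s\in\mathbb R$ and $x=y+sDu(y)$, and suppose that $J:=I+sD^2u(y)\ge0$. Then
$\det J\le e^{s\Delta u(y)}$ and $p(x)\le p(y)e^{-2s\la Ay,Du(y)\ra}$. Therefore
\begin{equation}\label{jac}
p(x)\det J\le p(y)e^{2s\cL u(y)},\qquad
2s\cL u(y)=2s\cL_ku(y)+\la DU_k(y),x-y\ra .
\end{equation}

\begin{thm}\label{key}
Let $u\in C^2(E_{d_k})$ be bounded, and let $g:=\cL_ku$. Suppose that $\Lip u$,
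$\|g\|_\infty$ and $\Lip g$ are at most $\kappa\in(0,\infty)$. Then for every
$\eps>0$ there is $w\in\cC$ such that
\begin{itemize}
\item[\textup{(i)}] $\|w-u\|_\infty\le\eps\kappa^2$;
\item[\textup{(ii)}] $\cL w\le g+2\eps\kappa^2$ at every point of $\Gamma_k$;
\item[\textup{(iii)}]
$\displaystyle\int_{\Gamma_k}\la Dw,\n\ra^-d\sigma\le4\eps^{-1}e^{2\eps\kappa}\,4^{-k}$.
\end{itemize}
\end{thm}

\begin{proof}
Write $d=d_k$, $U=U_k$ and $\rho=e^{-U}p$.

\emph{Step 1: inf-convolution.} For $s>0$ and $x\in E_d$, let
\[
v_s(x):=\min_{y\in E_d}\Bigl\{u(y)+\frac{|x-y|^2}{2s}\Bigr\}.
\]
Then $u-s\kappa^2/2\le v_s\le u$, $\Lip v_s\le\kappa$, and $v_s-|\cdot|^2/(2s)$ is
concave. Every minimizer $y$ satisfies $x=y+sDu(y)$ and $J=I+sD^2u(y)\ge0$.

Let $O$ be the set of pairs $(x,s)$ for which the minimizer is unique and
$\det J>0$, and denote this minimizer by $Y(x,s)$. For each $s$, we have
$(x,s)\in O$ for a.e.\ $x$. Indeed, the minimizer is unique wherever $v_s$ is
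differentiable, and the critical values of $y\mapsto y+sDu(y)$ form a null set. If
$(x',s')\to(x,s)\in O$, all minimizers for $(x',s')$ tend to $Y(x,s)$. So the
implicit function theorem shows that $O$ is open and that $Y\in C^1(O)$, with
\begin{equation}\label{dY}
D_xY=J^{-1},\quad\partial_sY=-J^{-1}Du(Y),\quad Dv_s=Du(Y),\quad
D^2v_s=D^2u(Y)J^{-1}\le D^2u(Y).
\end{equation}

Let $(x,s)\in O$ and $y=Y(x,s)$. By convexity,
$\la DU(y),x-y\ra\le U(x)-U(y)$. Hence \eqref{jac} gives
\begin{equation}\label{jac2}
\rho(x)\det J\le e^{2s\kappa}\rho(y).
\end{equation}
If $U(x)=0$, it also gives $\cL u(y)\le g(y)$. Now use \eqref{dY}, the inequality
$\la A(x-y),Du(y)\ra\ge0$ and $|x-y|\le s\kappa$. We obtain
\begin{equation}\label{super}
\cL v_s(x)\le\cL u(y)\le g(x)+s\kappa^2\qquad\text{if }(x,s)\in O,\ U(x)=0.
\end{equation}

\emph{Step 2: counting entrances.} We claim that for every closed convex
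$K\subset E_d$ with nonempty interior,
\begin{equation}\label{cross}
\int_0^\eps\!\!\int_{\partial K}I_O(x,s)\la Dv_s(x),\n_K(x)\ra^-\rho(x)\,
\mathcal H^{d-1}(dx)\,ds\le e^{2\eps\kappa}\int_{E_d\setminus K}\rho\,dy.
\end{equation}
Let $Z$ be the set of $(x,s)\in O\cap(\partial K\times(0,\eps))$ at which $\n_K(x)$
exists and $\la Dv_s(x),\n_K(x)\ra<0$. For $(x,s)\in Z$, $y=Y(x,s)$ and
$0\le s'<s$, we have
\[
\la y+s'Du(y)-x,\n_K(x)\ra=(s'-s)\la Du(y),\n_K(x)\ra>0,
\]
so $y+s'Du(y)\notin K$. Thus $y\notin K$, and $s$ and $x$ are the time and the
place at which the ray $s'\mapsto y+s'Du(y)$ first meets $K$. Consequently, $Y$
maps $Z$ injectively into $E_d\setminus K$. By \eqref{dY}, the Jacobian of $Y$
along the $d$-dimensional Lipschitz surface $\partial K\times(0,\eps)$ is
$|\la Du(Y),\n_K\ra|/\det J$. The area formula gives
\[
\int_Z\frac{|\la Dv_s,\n_K\ra|}{\det J}\,\rho(Y)\,d\mathcal H^{d-1}\,ds
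\le\int_{E_d\setminus K}\rho\,dy,
\]
and \eqref{cross} follows from \eqref{jac2}.

\emph{Step 3: averaging.} Let $\varphi$ be a smooth probability density on $E_d$
supported in $\{|a|\le r\}$, and put
\[
w(x):=\frac1\eps\int_0^\eps\!\!\int v_s(x-a)\varphi(a)\,da\,ds.
\]
Then $w\in\cC$, and (i) holds for small $r$. For small $r$ we also have $U(x-a)=0$
and $p(x)\le2\rho(x-a)$ whenever $x\in\pi_d\Gamma_k$ and $|a|\le r$. The singular
part of the distribution $\Delta v_s$ is nonpositive, by the concavity in Step~1.
So \eqref{super} implies
\[
\cL w\le g+\eps\kappa^2+r\kappa\bigl(1+\max_{j\le d}\alpha_j\bigr)
\qquad\text{on }\pi_d\Gamma_k,
\]
which proves (ii) for small $r$. Finally, at every $x$,
\[
Dw(x)=\frac1\eps\int_0^\eps\!\!\int I_O(x-a,s)Dv_s(x-a)\varphi(a)\,da\,ds.
\]
Insert $h=I_{\Gamma_k}Dw$ in \eqref{slicing}, move the negative part inside the
average, and apply \eqref{cross} to $K=\Gamma^z-a$. This gives
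\[
\int_{\Gamma_k}\la Dw,\n\ra^-d\sigma\le\frac{2e^{2\eps\kappa}}\eps
\int\varphi(a)\int_{H\setminus(\Gamma-a)}e^{-U}\,d\mu\,da.
\]
By Lemma~\ref{pen} and \eqref{lines}, the inner integral is at most
$4^{-k}+|A^{1/2}a|$. So (iii) holds for small $r$.
\end{proof}

The following bound controls the reflection term near time zero.

\begin{lemma}\label{abp}
There is a constant $C$, depending only on $A$ and $\Gamma$, such that
\[
\E\int_0^\infty e^{-t}\|DU_k(X^k(t,x))\|_{H_1^*}\,dt\le C(1+|x|^2),
\qquad x\in H,\ k\ge k_0.
\]
\end{lemma}

\begin{proof}
Write $d=d_k$, $U=U_k$ and $m=\mu(\Gamma_{k_0})$. Let $l\in E_d$ satisfy
$|A^{1/2}l|\le m/4$. The set
\[
S:=\{x\in E_d:|x|\le k_0,\ U(x+l)=U(x-l)=0\}
\]
contains the projection of
$\Gamma_{k_0}\cap(\Gamma_{k_0}+l)\cap(\Gamma_{k_0}-l)$. By \eqref{lines}, applied
to the sections of $\Gamma_{k_0}$, we have $\int_Sp\,dx\ge m/2$.

Let $u:=R_1^k|\partial_lU|$ and $x_0\in E_d$. For $x\in S$, let $y$ be any maximizer
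of $u(y)-|x-y|^2$. Then \eqref{jac} applies with $s=-\frac12$. By \eqref{res} and
convexity,
\[
-\cL u(y)=-u(y)+\max_\pm\la DU(y),x\pm l-y\ra\le-u(y)\le(k_0+|x_0|)^2-u(x_0).
\]
The map $y\mapsto y-\frac12Du(y)$ sends the compact set of all these maximizers
onto $S$. So the area formula and \eqref{jac} give
\[
m/2\le\int_Sp\,dx\le\exp\bigl((k_0+|x_0|)^2-u(x_0)\bigr).
\]
By homogeneity, $R_1^k|\partial_lU|(x_0)\le C(1+|x_0|^2)|A^{1/2}l|$ for all
$l\in E_d$. Now average over $l$ as in \eqref{average}.
\end{proof}

\section{Stochastic reflection problem on a general convex set}\label{s5}

\subsection{The notion of solution}

Let $W$ be a cylindrical Wiener process on a filtered probability space
$(\Omega,\cF,\cF_t,P)$ satisfying the usual conditions. Fix $T\in(0,\infty)$.

\begin{defin}\label{def}
A \emph{solution} of \eqref{incl} is a continuous adapted process
$(X_t,L_t)_{t\in[0,T]}$ in $H\times\mathbb R$ with the following properties.
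\begin{itemize}
\item[(i)] Almost surely, $X$ stays in $\Gamma$.
\item[(ii)] $L$ is increasing, $L_0=0$, and for each $l\in D(A)$, almost surely,
\[
\la l,X_t-X_0\ra=\la l,W_t\ra-\int_0^t\la Al,X_r\ra\,dr
-\int_0^t\la l,\n(X_r)\ra\,dL_r,\qquad t\le T.
\]
\item[(iii)] For each Borel $\psi:H\to[0,\infty]$ with $\int\psi\,d\sigma<\infty$
and each $s\in(0,T)$,
\[
\int_s^T\psi(X_r)\,dL_r<\infty\qquad\text{a.s.}
\]
\end{itemize}
It is \emph{strong} if it is adapted to the augmented filtration of $W$.
\end{defin}

\begin{remark}\label{remdef}
Taking $\psi=\infty\cdot I_N$ in (iii), we see that $dL$ does not charge
$\{r:X_r\in N\}$ if $\sigma(N)=0$. So the definition does not depend on the version
of $\n$. Moreover, $L$ grows only while $X\in\Sigma\subset\partial\Gamma$, where
$\n$ is an outer normal. No moment bound and no Markov property is required. By
\eqref{revuz}, $(X^\circ,L^\circ)$ is a solution with initial law $\nu$.
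\end{remark}

\begin{lemma}\label{mart}
Let $(X,L)$ be a solution, with possibly random $X_0$. For $f\in\cC$ and
$\lambda>0$, put $u_k:=R_\lambda^kf$ and
\[
M_t^k:=e^{-\lambda t}u_k(X_t)+\int_0^te^{-\lambda r}f(X_r)\,dr.
\]
Then $\E[M_t^k-M_s^k\mid\cF_s]\to0$ in $L^1(P)$ for all $0\le s\le t\le T$.
\end{lemma}

\begin{proof}
For large $k$, $f$ is a function on $E_{d_k}$. By \eqref{res}, Theorem~\ref{key}
applies to $u_k$, with $g=\lambda u_k-f$ and with $\kappa$ independent of $k$. Let
$w_k$ be the function obtained for $\eps=2^{-k}$, and let
$\psi_k:=I_{\Gamma_k}\la Dw_k,\n\ra^-$. Then $\psi:=\sum_k\psi_k$ is
$\sigma$-integrable.

Suppose first that $s>0$, and put
\[
\tau_N:=t\wedge\inf\Bigl\{r\ge s:|X_r|+\int_s^r\psi(X)\,dL\ge N\Bigr\}.
\]
By Definition~\ref{def}(iii), $P(\tau_N<t)\to0$ as $N\to\infty$. For $k\ge N$,
It\^o's formula for $e^{-\lambda r}w_k(X_r)$ and parts (i) and (ii) of
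Theorem~\ref{key} give
\[
\E[M^k_{\tau_N}-M_s^k\mid\cF_s]\le C2^{-k}
+\E\Bigl[\int_s^{\tau_N}\psi_k(X)\,dL\Bigm|\cF_s\Bigr].
\]
The expectations of the last term have sum at most $N$ over $k$, so they tend to
zero. The processes $M^k$ are uniformly bounded. Letting $k\to\infty$ and then
$N\to\infty$, we find that the positive part of $\E[M_t^k-M_s^k\mid\cF_s]$ tends to
zero in $L^1$. The negative part is handled by replacing $f$ with $-f$.

The case $s=0$ follows, since $\sup_k\E|M_s^k-M_0^k|\to0$ as $s\downarrow0$ by
\eqref{res}.
\end{proof}

\subsection{The stationary solution as a functional of the noise}

In this subsection, $X^\circ$ and $W$ are as in Theorem~\ref{rzz}.

\begin{lemma}\label{clark}
Let $f\in\cC$, $\lambda>0$ and $u_k=R^k_\lambda f$. Then $u_k$ converges pointwise
on $F$ to a bounded Lipschitz function $u$, and $Du_k$ converges in $L^2(\nu;H)$ to
a bounded Borel map $h:H\to H$. Furthermore,
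\begin{equation}\label{rep}
\int_0^\infty e^{-\lambda t}f(X_t^\circ)\,dt
=u(X_0^\circ)+\int_0^\infty e^{-\lambda t}\la h(X_t^\circ),dW_t\ra.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{mart} to $X^\circ$, with $s=0$ and $t$ large. It shows that $u_k$
converges in $L^1(\nu)$ to the $\lambda$-resolvent of $\cE$ applied to $f$. The
$u_k$ are uniformly bounded and uniformly Lipschitz. So they converge at each point
of $F$, to a Lipschitz version $u$ of that function. Integration by parts gives
\[
\int\la Du_k,D(u_k-u_m)\ra\,d\nu_k=2\int(f-\lambda u_k)(u_k-u_m)\,d\nu_k.
\]
The integrands are uniformly bounded, so replacing $\nu_k$ by $\nu$ produces an
error tending to zero. Adding the identity with $k$ and $m$ exchanged, we see that
$(Du_k)$ is Cauchy in $L^2(\nu;H)$. Hence $u\in D(\cE)$ and
$\cE(u-u_k,u-u_k)\to0$.

The process
$N_t:=u(X_t^\circ)-u(X_0^\circ)-\int_0^t(\lambda u-f)(X_r^\circ)\,dr$ is a
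continuous martingale. Put $v=u-u_k$. By It\^o's formula, the martingale
$N-\int\la Du_k(X^\circ),dW\ra$ differs from $v(X^\circ)$ by a continuous process
of finite variation. By symmetry,
$\E(v(X^\circ_{r+\eps})-v(X^\circ_r))^2\le2\eps\cE(v,v)$. Computing the quadratic
variation along partitions and using Fatou's lemma, we get
\[
\E\Bigl(N_t-\int_0^t\la Du_k(X_r^\circ),dW_r\ra\Bigr)^2\le2t\,\cE(u-u_k,u-u_k).
\]
Thus $N=\int\la h(X^\circ),dW\ra$, and \eqref{rep} follows by the product rule.
\end{proof}

\begin{thm}\label{chaos}
For every $t\ge0$, $Y_t^k:=X^k(t,X_0^\circ;W)$ converges to $X_t^\circ$ in
probability in $H$.
\end{thm}

\begin{proof}
The law of the process $Y^k$ is within $\|\nu_k-\nu\|_{\rm TV}$ of the law of the
stationary penalized process. In particular,
\begin{equation}\label{tv}
\sup_{t\ge0}\ \sup_{\|f\|_\infty\le1}\Bigl|\E f(Y_t^k)-\int f\,d\nu\Bigr|\to0.
\end{equation}
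Write $\|\cdot\|$ for the $L^2(P)$-norm. Let $\Pi_m$ be the orthogonal projection
of $L^2(P)$ onto the $m$-fold iterated It\^o integrals of $W$ whose kernels are
functions of $X_0^\circ$, and let $\Pi_{-1}:=0$. As $X_0^\circ$ and $W$ are
independent, $\sum_{m\ge0}\Pi_m$ is the conditional expectation given
$(X_0^\circ,W)$. For $m\ge1$, each element of the range of $\Pi_m$ is a stochastic
integral whose integrand lies, coordinatewise, in the range of $\Pi_{m-1}$. So the
It\^o isometry gives, for every square integrable adapted $H$-valued $Z$ and every
$m\ge0$,
\begin{equation}\label{proj}
\Bigl\|\Pi_m\int_0^\infty\la Z_t,dW_t\ra\Bigr\|^2
\le\int_0^\infty\|\Pi_{m-1}Z_t\|^2\,dt.
\end{equation}

Put $\Delta_k(f,t):=f(Y_t^k)-f(X_t^\circ)$. For bounded Borel $f$, real or
$H$-valued, \eqref{tv} implies
\begin{equation}\label{dens}
\limsup_k\|\Delta_k(f,t)\|\le2\|f\|_{L^2(\nu)}.
\end{equation}
We prove by induction on $m$ that
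\begin{equation}\label{ind}
\|\Pi_m\Delta_k(f,t)\|\to0\qquad\text{for all such $f$ and all }t\ge0.
\end{equation}
This is trivial for $m=-1$. Assume it for $m-1$. By \eqref{dens} and density, it
suffices to consider $f\in\cC$. It\^o's formula for $u_k(Y^k)$ and \eqref{rep} give
\[
\int_0^\infty e^{-\lambda t}\Delta_k(f,t)\,dt=(u_k-u)(X_0^\circ)
+\int_0^\infty e^{-\lambda t}\bigl\la(Du_k-h)(Y_t^k)+\Delta_k(h,t),dW_t\bigr\ra.
\]
Apply $\Pi_m$. The right-hand side then tends to zero, by Lemma~\ref{clark},
\eqref{tv}, \eqref{proj} and the induction hypothesis. The exponentials span a
dense subspace of $L^1(0,\infty)$, and $\Delta_k$ is uniformly bounded. Therefore
$\eps^{-1}\int_t^{t+\eps}\Pi_m\Delta_k(f,r)\,dr\to0$ for every $\eps>0$. On the
other hand, the bound on increments by the energy, applied to $X^\circ$ and to the
stationary penalized processes, yields
\[
\limsup_k\sup_{t\le r\le t+\eps}\|\Delta_k(f,r)-\Delta_k(f,t)\|
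\le2\sqrt\eps\,\Lip f.
\]
Letting $\eps\to0$ proves \eqref{ind}.

Now fix $f\in\cC$, and put $\xi_k=f(Y_t^k)$ and $\xi=f(X_t^\circ)$. By convexity of
$U_k$, adding $\int_0^\cdot b_r\,dr$ to $W$ changes $Y_t^k$ by at most
$\int_0^t|b_r|\,dr\le\sqrt t\,\|b\|_{L^2}$. So the Malliavin derivative of $\xi_k$
with respect to $W$ has norm at most $\sqrt t\,\Lip f$. By
\cite[Proposition~1.2.2]{Nua}, applied for fixed $X_0^\circ$,
\[
\sum_mm\|\Pi_m\xi_k\|^2\le t(\Lip f)^2.
\]
Together with \eqref{ind}, this shows that
$\xi_k=\sum_m\Pi_m\xi_k\to\sum_m\Pi_m\xi$ in $L^2(P)$. But
$\|\xi_k\|\to\|\xi\|$ by \eqref{tv}. Hence the projection $\sum_m\Pi_m\xi$ has the
same norm as $\xi$, and so equals $\xi$.

By \eqref{dens}, it follows that $\|\Delta_k(f,t)\|\to0$ for every bounded Borel
$f$. To finish, apply this to the indicators of a countable Borel partition of $H$
into sets of small diameter.
\end{proof}

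\subsection{Existence and uniqueness of solutions}

\begin{thm}\label{exist}
There is a random field $X(t,x)=X(t,x;W)\in F$, $t\ge0$, $x\in F$, continuous in
$(t,x)$, such that for each $x\in F$ the process $X(\cdot,x)$ is the first
component of a strong solution starting at $x$. It has the following properties.
\begin{itemize}
\item[\textup{(i)}] Almost surely, $|X(t,x)-X(t,y)|\le e^{-\delta t}|x-y|$ for all
$t,x,y$.
\item[\textup{(ii)}] $X^k(t,x)\to X(t,x)$ in probability for all $t$ and $x$.
\item[\textup{(iii)}] For $t>0$, the law of $X(t,x)$ is absolutely continuous with
respect to $\nu$.
\item[\textup{(iv)}] $\E L_t\le Ce^t(1+|x|^2)$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{chaos}, $X^\circ=\Phi(X_0^\circ,W)$ a.s.\ for a measurable map
$\Phi$ with values in $C([0,\infty);F)$. By Fubini's theorem, there are a
subsequence and a set $F_0\subset F$ of full $\nu$-measure such that
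$X^k(t,x)\to\Phi_t(x,W)$ a.s.\ along the subsequence, for all $x\in F_0$ and
rational $t$. By \eqref{contr}, $\Phi$ satisfies (i) on a countable dense subset of
$F_0$. Extend it from this subset to $F$ by continuity, and call the result
$X(t,x)$. Then (i) holds. Moreover, \eqref{contr} shows that $X(\cdot,x)=\Phi(x,W)$
a.s.\ for each $x\in F_0$, so that $X(\cdot,X_0^\circ)=X^\circ$ a.s.

The functions $x\mapsto\E[1\wedge|X^k(t,x)-X(t,x)|]$ are uniformly Lipschitz and
tend to zero in $L^1(\nu)$. This proves (ii). In particular, $X(\cdot,x)$ is adapted
to the augmented filtration of $W$. By (ii) and \eqref{harnack},
$|\E f(X(t,x))|\le C(t,x)\|f\|_{L^2(\nu)}$ for $f\in\cC$, and hence for bounded
Borel $f$. This proves (iii). By (ii), \eqref{contr} and independence of
increments, the flow property of $X^k$ passes to the limit:
\begin{equation}\label{flow}
X(s+t,x;W)=X\bigl(t,X(s,x;W);\theta_sW\bigr)\quad\text{a.s.},\qquad
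\theta_sW:=W_{s+\cdot}-W_s.
\end{equation}

Fix $x\in F$, write $X_t=X(t,x)$, and define $\eta$ coordinatewise by
\begin{equation}\label{eta}
\la e_j,\eta_t\ra:=\la e_j,X_0-X_t\ra+\la e_j,W_t\ra-\alpha_j\int_0^t\la e_j,X_r\ra\,dr.
\end{equation}
For the stationary process, the corresponding $\eta$ has continuous finite
variation $L^\circ$ in $H_1^*$ and satisfies $d\eta=\n(X^\circ)\,dL^\circ$.
Moreover, $\psi(X^\circ)$ is locally $dL^\circ$-integrable for each
$\sigma$-integrable $\psi$. These are almost sure properties of the pair
$(X_0^\circ,W)$. For $s>0$, the law of $(X_s,\theta_sW)$ is absolutely continuous
with respect to the law of this pair. So, by \eqref{flow}, the variation of $\eta$
in $H_1^*$ is a nonatomic, locally finite measure $dL$ on $(0,\infty)$, we have
$d\eta=\n(X)\,dL$ there, and Definition~\ref{def}(iii) holds.

It remains to bound the mass of $dL$ near zero. Formula \eqref{eta}, with $X^k$ in
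place of $X$, defines $\eta_t^k=\frac12\int_0^tDU_k(X^k(r,x))\,dr$. By
Lemma~\ref{abp} and Gronwall's lemma, $\sup_{r\le t}|\la e_j,X^k(r,x)\ra|$ is
bounded in $L^1(P)$, uniformly in $k$. Together with (ii), this shows that
$\la e_j,\eta_t^k\ra\to\la e_j,\eta_t\ra$ in probability. For every partition
$(t_i)$ of $[0,t]$, Fatou's lemma and Lemma~\ref{abp} now give
\[
\E\sum_i\|\eta_{t_{i+1}}-\eta_{t_i}\|_{H_1^*}\le Ce^t(1+|x|^2).
\]
Refining the partition proves (iv) for $L_t:=dL((0,t])$. The coordinates of $\eta$
are continuous and vanish at zero. Hence Definition~\ref{def}(ii) holds for
$l=e_j$, and by density for all $l\in D(A)$. Finally, $(X,L)$ is a functional of
$W$, so it can be defined on any stochastic basis.
\end{proof}

\begin{thm}\label{unique}
Let $(X,L)$ be any solution with $X_0=x\in\Gamma$. Then $x\in F$, and $(X,L)$ is
indistinguishable from the solution in Theorem~\ref{exist}.
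\end{thm}

\begin{proof}
For $f\in\cC$ with $0\le f\le1$, Lemma~\ref{mart} and \eqref{harnack} give
\[
\E\int_0^Te^{-t}f(X_t)\,dt\le\limsup_kR_1^kf(x)
\le\int_0^\infty e^{-t}\min\{1,C(t,x)\|f\|_{L^2(\nu)}\}\,dt.
\]
The inequality between the outer terms extends to all Borel $f$ with $0\le f\le1$.
Take $f=I_{H\setminus F}$. Since $F$ is closed and $X$ is continuous, $X$ stays in
$F$. In particular, $x\in F$.

By \eqref{flow}, $P_tf(y):=\E f(X(t,y))$ defines a Markov semigroup on $F$. By
Theorem~\ref{exist}(ii), its resolvent satisfies $R_\lambda f=\lim_kR^k_\lambda f$
on $F$ for $f\in\cC$. Continue $X$ beyond $T$ by $X_{T+t}:=X(t,X_T;\theta_TW)$.
Then
\[
e^{-\lambda t}R_\lambda f(X_t)+\int_0^te^{-\lambda r}f(X_r)\,dr
\]
is a bounded martingale, on $[0,T]$ by Lemma~\ref{mart} and afterwards by
construction. Thus
\[
\E\Bigl[\int_0^\infty e^{-\lambda t}f(X_{s+t})\,dt\Bigm|\cF_s\Bigr]=R_\lambda f(X_s)
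\qquad\text{for all }\lambda>0.
\]
Uniqueness of Laplace transforms gives $\E[f(X_{s+t})\mid\cF_s]=P_tf(X_s)$. So $X$
and $X(\cdot,x)$ have the same law.

By Theorem~\ref{exist}(iii), both processes spend zero time in the $\mu$-null set
$\Sigma$. By Remark~\ref{remdef}, their reflection terms act only in $\Sigma$.
Therefore, for either process and for $t\le T$,
\[
\la e_j,W_t\ra=\int_0^tI_{H\setminus\Sigma}(X_r)\,d\la e_j,X_r\ra
+\alpha_j\int_0^t\la e_j,X_r\ra\,dr.
\]
For bounded Borel $b$, the joint law of $X$ and the integrals
$\int b(X)\,d\la e_j,X\ra$ is determined by the law of $X$. For continuous $b$ this
follows from Riemann sums, and the property is preserved under bounded pointwise
limits. Hence $(X,W)$ and $(X(\cdot,x;W),W)$ have the same law on $[0,T]$. The
second law is carried by the graph of a function of $W$, so $X=X(\cdot,x;W)$ a.s.
Finally, $L$ is determined, because it is the variation in $H_1^*$ of the process
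\eqref{eta}.
\end{proof}

Theorems~\ref{exist} and~\ref{unique} together give the main result.

\begin{thm}\label{main}
Assume Hypotheses~\ref{hA} and~\ref{hG}. If $x\in F$, then on every filtered
probability space with a cylindrical Wiener process, \eqref{incl} has exactly one
solution with $X_0=x$ in the sense of Definition~\ref{def}. This solution is strong
and has properties \textup{(i)--(iv)} of Theorem~\ref{exist}. If $x\notin F$, there
is no solution on any probability space.
\end{thm}

\begin{remark}
Let $H=L^2(0,1;\mathbb R^m)$, and suppose that $\mu$ is carried by the continuous
functions. For any closed convex neighborhood $K$ of $0\in\mathbb R^m$, the set
$\{f:f\in K\text{ a.e.}\}$ contains a centered ball of the supremum norm, so it
satisfies Hypothesis~\ref{hG}. Neither smoothness of $K$ nor a maximum principle
for $A$ is needed. The sets $\{f\ge-\alpha\}$, $\alpha>0$, of
\cite[Section~6]{RZZ} are a special case.
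\end{remark}

\subsection{The nonsymmetric case}

Let $B:\Gamma\to H$ be bounded and Borel. Solutions of
\begin{equation}\label{inclB}
dX_t+\bigl(AX_t+B(X_t)+N_\Gamma(X_t)\bigr)\,dt\ni dW_t,\qquad X_0=x,
\end{equation}
are defined by adding $-\int_0^t\la l,B(X_r)\ra\,dr$ to the right-hand side in
Definition~\ref{def}(ii). The next theorem extends \cite[Theorem~5.19]{RZZ}. It
also dispenses with the divergence condition (5.5) of that paper.

\begin{thm}
Suppose that $\la B(y)-B(z),y-z\ra\ge-\beta|y-z|^2$ on $\Gamma$ for some
$\beta\ge0$. Then \eqref{inclB} has a pathwise unique strong solution for every
$x\in F$.
\end{thm}

\begin{proof}
A pair $(X,L)$ solves \eqref{inclB} if and only if it satisfies
Definition~\ref{def} with $\widetilde W:=W-\int_0^{\cdot\wedge T}B(X_r)\,dr$ in
place of $W$. By Girsanov's theorem, if one of $W$ and $\widetilde W$ is a
cylindrical Wiener process, then so is the other under an equivalent measure.
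Conditions (i)--(iii) are unaffected by this change of measure. So
Theorem~\ref{main} gives a weak solution.

Let $X$ and $X'$ be two solutions with the same $W$ and $x$, and let $\widetilde W$
and $\widetilde W'$ be the shifted noises. By Theorem~\ref{main},
\[
Z_t^k:=X^k(t,x;\widetilde W)-X^k(t,x;\widetilde W')\to X_t-X_t'
\quad\text{in probability}.
\]
By convexity of $U_k$, we have $|Z_t^k|\le2t\|B\|_\infty$ and
\[
|Z_t^k|^2\le-2\int_0^t\la B(X_r)-B(X_r'),Z_r^k\ra\,dr.
\]
In the limit, $|X_t-X_t'|^2\le2\beta\int_0^t|X_r-X_r'|^2\,dr$. Hence $X=X'$, and
then $L=L'$. Weak existence and pathwise uniqueness imply strong existence, by the
Yamada--Watanabe theorem in the form of \cite[Theorem~3.14]{Ku}.
\end{proof}

\section{The normal cone condition on two classes of convex sets}\label{s6}

For a continuous process $X$ in $\Gamma$, define $\eta$ by \eqref{eta}. One might
try to define a solution by asking only that $d\eta$ point along outer normals at
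$X$. We first show that this gives the same process when $\Gamma$ has an interior
point. This case includes the regular sets of \cite{RZZ}, for which the exceptional
set of starting points is thereby removed.

\begin{thm}\label{interior}
Suppose that $\Gamma$ has nonempty interior. Then $F=\Gamma$. For every
$x\in\Gamma$, the solution in Theorem~\ref{main} is the only continuous process in
$\Gamma$ starting at $x$ for which $\eta$ has finite variation $|\eta|$ in $H$ and
$d\eta/d|\eta|\in N_\Gamma(X_t)$ for $d|\eta|$-a.e.\ $t$.
\end{thm}

\begin{proof}
The set $\Gamma$ is the closure of its interior, so $F=\Gamma$. Choose
$a\in E_\infty$ and $r>0$ with $\{y:|y-a|\le2r\}\subset\Gamma$. Let $y\in\Sigma$,
and take $d$ with $|y-\pi_dy|\le r$. For $v\in E_\infty$ with $|v|\le r$, we have
$y+(a-\pi_dy+v)\in\Gamma$. So Lemma~\ref{slice} gives
\[
r|\n(y)|\le\la\pi_dy-a,\n(y)\ra\le\|\pi_dy-a\|_{H_1}.
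\]
Thus $\n(y)\in H$, and $|\n|$ is bounded on the intersection of $\Sigma$ with any
compact set. Since $(y+E_\infty)\cap\Gamma$ is dense in $\Gamma$, we also get
$\n(y)\in N_\Gamma(y)$. Consequently, $\la y-a,\n(y)\ra\ge2r|\n(y)|$.

The path $\{X_t:t\le T\}$ is compact, $dL$ is carried by $\{t:X_t\in\Sigma\}$, and
$L_T<\infty$. Hence $\int_0^T|\n(X_t)|\,dL_t<\infty$, and $X$ has the stated
properties.

If $X'$ is another such process, we argue as in \cite[Theorem~5.11]{RZZ}. Apply the
chain rule to each $\la e_j,X-X'\ra^2$ and sum over $j$. This gives
$|X_t-X_t'|^2\le-2\int_0^t\la X-X',d\eta-d\eta'\ra\le0$.
\end{proof}

For general $\Gamma$, call a continuous adapted process $X$ in $\Gamma$ a
\emph{geometric solution} if $\eta=\int\xi_t\,dL_t$, where $L$ is continuous and
increasing, $\|\xi_t\|_{H_1^*}\le1$, and $\xi_t\in\widetilde N_\Gamma(X_t)$ for
$dL$-a.e.\ $t$. By Remark~\ref{remdef}, the solution in Theorem~\ref{main} is
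geometric. The following example shows that this weaker notion does not determine
the process.

\begin{thm}\label{counter}
For every $A$ satisfying Hypothesis~\ref{hA}, there are a set $\Gamma$ satisfying
Hypothesis~\ref{hG}, a point $x\in F$ and, on some probability space, a geometric
solution starting at $x$ which stays in a $\mu$-null set. In particular, geometric
solutions are not unique in law.
\end{thm}

\begin{proof}
We constrain only a subsequence of the coordinates and let the others be
independent OU-processes. So we may assume that $\alpha_j\ge4^j$ for all $j$. Let
$g_j=\sqrt{2\alpha_j}\la e_j,\cdot\ra$ and $y_j:=g_j-j^2$, and define
\[
\Gamma:=\{y_1\ge y_2\ge\cdots\},\qquad
\Gamma':=\Gamma\cap\{y_j\ge0\ \forall j\}.
\]
Since $\Gamma\supset\{|g_j|\le j\ \forall j\}$, we have $\mu(\Gamma)>0$. Clearly
$\mu(\Gamma')=0$. Let $K_N:=\{y_1\ge\dots\ge y_N\ge0\}\subset E_N$. Then
\[
K_N+\{z\in E_N^\perp:|g_j(z)|\le j\ \forall j>N\}\subset\Gamma.
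\]
The second summand has positive $\mu_N^\perp$-measure and shrinks to $0$ as
$N\to\infty$. The first is the closure of its interior and contains $\pi_N\Gamma'$.
Hence $\Gamma'\subset F$.

Consider the stationary OU-process on $E_N$ with normal reflection in the polyhedron
$K_N$ (see \cite{Ta}). With the conventions $y_{N+1}=0$ and $\ell_0=0$, its
coordinates satisfy
\begin{equation}\label{chain}
\begin{gathered}
dy_j=-\alpha_j(y_j+j^2)\,dt+\sqrt{2\alpha_j}\,d\la e_j,W\ra
+2\alpha_j(d\ell_j-d\ell_{j-1}),\\
\int(y_j-y_{j+1})\,d\ell_j=0,
\end{gathered}
\end{equation}
for $j\le N$, where the $\ell_j$ are continuous, increasing and start at $0$. The
reversible density is proportional to $\exp(-\frac12\sum_j(y_j+j^2)^2)$. Use the
gaps $y_j-y_{j+1}\ge0$ as variables. The logarithmic derivative of the density in
the $j$th gap is $-\sum_{i\le j}(y_i+i^2)\le-j^2$. So this gap has mean at most
$j^{-2}$, and $\E y_j\le2$ for all $j$. Taking expectations in \eqref{chain}, we
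get, uniformly in $N$,
\begin{equation}\label{ell}
\E\ell_j(t)=\frac t2\sum_{i\le j}(\E y_i+i^2)\le2tj^3.
\end{equation}

By the Lyons--Zheng decomposition \cite[Section~5.7]{FOT}, an increment of $y_j$ is
the average of a forward and a backward Brownian increment. Thus
$\E|y_j(t)-y_j(s)|^4\le C\alpha_j^2|t-s|^2$ for all $N\ge j$. By \eqref{chain},
$\ell_j$ is a continuous function of the paths $(y_i,\la e_i,W\ra)_{i\le j}$. So,
along a subsequence, all these processes converge jointly in law as $N\to\infty$.
In the limit, $W$ is a cylindrical Wiener process for the joint filtration,
$y_1\ge y_2\ge\dots\ge0$, and \eqref{chain} and the bound in \eqref{ell} hold for
all $j$.

The series $X:=\sum_j(2\alpha_j)^{-1/2}(y_j+j^2)e_j$ converges locally uniformly in
time, so $X$ is a continuous process in $\Gamma'$. By \eqref{chain},
\[
\eta=\sum_jv_j\ell_j,\qquad
v_j:=\sqrt{2\alpha_{j+1}}\,e_{j+1}-\sqrt{2\alpha_j}\,e_j.
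\]
Here $v_j\in N_\Gamma(X_t)$ for $d\ell_j$-a.e.\ $t$, and
$\|v_j\|_{H_1^*}\le C2^{-j}$. By \eqref{ell}, $L:=\sum_j\|v_j\|_{H_1^*}\ell_j$ is
finite and continuous. Since $\widetilde N_\Gamma(X_t)$ is a closed convex cone in
$H_1^*$, $X$ is a geometric solution, with $\xi=\sum_jv_j\,d\ell_j/dL$.

Conditioning on $X_0$ gives a geometric solution which starts at some
$x\in\Gamma'\subset F$ and stays in $\Gamma'$. By Theorem~\ref{exist}(iii), its law
differs from that of $X(\cdot,x)$.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{unique} remains true if
Definition~\ref{def}(iii) is weakened to the requirement that $dL$ charge no
$\sigma$-null set.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ASZ} Ambrosio, L., Savar\'e, G. and Zambotti, L. (2009). Existence and
stability for Fokker--Planck equations with log-concave reference measure.
\emph{Probab. Theory Related Fields} \textbf{145} 517--564.

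\bibitem{BDT09} Barbu, V., Da Prato, G. and Tubaro, L. (2009). Kolmogorov equation
associated to the stochastic reflection problem on a smooth convex set of a Hilbert
space. \emph{Ann. Probab.} \textbf{37} 1427--1458.

\bibitem{BDT12} Barbu, V., Da Prato, G. and Tubaro, L. (2012). The stochastic
reflection problem in Hilbert spaces. \emph{Comm. Partial Differential Equations}
\textbf{37} 352--367.

\bibitem{Bou} Bounebache, S. (2010). A random string with reflection in a convex
domain. arXiv:1004.1197.

\bibitem{BZ} Brze\'zniak, Z. and Zhang, T. (2023). Reflection of stochastic
evolution equations in infinite dimensional domains. arXiv:2309.01251.

\bibitem{Cab} Cabr\'e, X. (1997). Nondivergent elliptic equations on manifolds with
nonnegative curvature. \emph{Comm. Pure Appl. Math.} \textbf{50} 623--665.

\bibitem{Ch} Cherny, A. S. (2002). On the uniqueness in law and the pathwise
uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.}
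\textbf{46} 406--419.

\bibitem{CIL} Crandall, M. G., Ishii, H. and Lions, P.-L. (1992). User's guide to
viscosity solutions of second order partial differential equations. \emph{Bull.
Amer. Math. Soc.} \textbf{27} 1--67.

\bibitem{DMN} Da Prato, G., Malliavin, P. and Nualart, D. (1992). Compact families
of Wiener functionals. \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{315}
1287--1291.

\bibitem{FOT} Fukushima, M., Oshima, Y. and Takeda, M. (1994). \emph{Dirichlet
Forms and Symmetric Markov Processes}. de Gruyter, Berlin.

\bibitem{GR} Grothaus, M. and Renner, N. (2026). On Skorokhod problems for
reflected and singular stochastic heat equations. arXiv:2606.11951.

\bibitem{Ku} Kurtz, T. G. (2007). The Yamada--Watanabe--Engelbert theorem for
general stochastic equations and inequalities. \emph{Electron. J. Probab.}
\textbf{12} 951--965.

\bibitem{LR} Le Jan, Y. and Raimond, O. (2002). Integration of Brownian vector
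fields. \emph{Ann. Probab.} \textbf{30} 826--873.

\bibitem{Naz} Nazarov, F. (2003). On the maximal perimeter of a convex set in
$\mathbb R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of
Functional Analysis}. Lecture Notes in Math. \textbf{1807} 169--187. Springer,
Berlin.

\bibitem{Nua} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics},
2nd ed. Springer, Berlin.

\bibitem{NP} Nualart, D. and Pardoux, E. (1992). White noise driven quasilinear
SPDEs with reflection. \emph{Probab. Theory Related Fields} \textbf{93} 77--89.

\bibitem{RZZ} R\"ockner, M., Zhu, R.-C. and Zhu, X.-C. (2012). The stochastic
reflection problem on an infinite dimensional convex set and BV functions in a
Gelfand triple. \emph{Ann. Probab.} \textbf{40} 1759--1794.

\bibitem{RZZ2} R\"ockner, M., Zhu, R.-C. and Zhu, X.-C. (2012). BV functions in a
Gelfand triple for differentiable measure and its applications. arXiv:1209.2980.

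\bibitem{Ta} Tanaka, H. (1979). Stochastic differential equations with reflecting
boundary condition in convex regions. \emph{Hiroshima Math. J.} \textbf{9}
163--177.

\bibitem{VK} Veretennikov, A. Yu. and Krylov, N. V. (1976). On explicit formulas
for solutions of stochastic equations. \emph{Math. USSR Sb.} \textbf{29} 239--256.

\bibitem{W} Wang, F.-Y. (1997). Logarithmic Sobolev inequalities on noncompact
Riemannian manifolds. \emph{Probab. Theory Related Fields} \textbf{109} 417--424.

\bibitem{Z} Zambotti, L. (2002). Integration by parts formulae on convex sets of
paths and applications to SPDEs with reflection. \emph{Probab. Theory Related
Fields} \textbf{123} 579--600.

\end{thebibliography}
\end{document}
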